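\documentclass{article}

\title{A Necessary and Sufficient Condition for Exact Recovery\\ in Geometric Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

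\begin{document}
\maketitle

\begin{abstract}
In the Geometric Stochastic Block Model, vertices are placed in space and the observation on a pair of vertices depends on their distance and their hidden communities. Gaudio and Jin found the exact recovery threshold for two symmetric communities under regularity assumptions, and later work treats more communities under further assumptions. We give an explicit necessary and sufficient condition for exact recovery that needs none of these assumptions. It holds for any number of communities, any prior, any dimension, and arbitrary measurable observation kernels of finite or infinite range, and it decides all cases on the threshold itself. The condition is attained by an efficient algorithm, which runs in time $O(n\log n)$ if the range is finite or the parameters are strictly above the threshold. In dimension one the condition involves a second threshold, given by an optimal transport problem. As a consequence, a conjecture of Gaudio, Guan, Niu, and Wei is true in every dimension $d\ge2$ and false for $d=1$.
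\end{abstract}

\section{Introduction}
In the Stochastic Block Model (SBM) \cite{HLL}, edges appear independently with probabilities set by hidden vertex labels, and the task is to infer the labels from the graph. Sparse SBMs have few triangles, unlike social networks. The Geometric Stochastic Block Model (GSBM) of Sankararaman and Baccelli \cite{SB} addresses this by placing the vertices on a $d$-dimensional torus according to a Poisson process of intensity $\lambda$. Two vertices at rescaled distance $t$ are joined with probability $f_{\rm in}(t)$ if their labels agree and $f_{\rm out}(t)$ otherwise. The Geometric Hidden Community Model (GHCM) \cite{GGNW,GJ26} allows $k$ communities and a general observation law $P_{ab}(t)$ for labels $a,b$ at distance $t$.

For the GSBM, Gaudio and Jin \cite{GJ25} identified a Chernoff--Hellinger (CH) divergence $I$ such that exact recovery is possible when $I>1$ and impossible when $I<1$. For $d=1$ there is a second threshold at $\lambda r=1$, where $r$ is the range of the edge probabilities. They assume that $r$ is finite, that $f_{\rm in}$ and $f_{\rm out}$ stay away from $0$ and $1$ on $[0,r]$, and that the two functions meet at finitely many points and are separated elsewhere. They ask for extensions to more general models and for weaker assumptions.

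In this paper we decide, for every fixed choice of parameters of the distance-dependent GHCM, whether exact recovery is possible. There turn out to be exactly two obstructions. The first is local: some vertex cannot be labeled even when all other labels are revealed. The second occurs only for $d=1$: a symmetry of the model can be applied to a long arc of the circle without changing the likelihood. With three or more communities this can happen although the circle has no empty stretch of length $r$, because only certain communities need to be absent near the ends of the arc.

\subsection{Related Work}
Abbe, Baccelli, and Sankararaman \cite{ABS} proved an impossibility result for the GSBM, which Gaudio, Niu, and Wei \cite{GNW} matched for step functions. Avrachenkov, Kumar, and Leskel\"a \cite{AKL} treated proportional functions $f_{\rm in},f_{\rm out}$ for $d=1$, prior to \cite{GJ25}.

Gaudio, Guan, Niu, and Wei \cite{GGNW} introduced the GHCM with laws that are constant up to distance $1$. They proved impossibility for $I<1$ and conjectured a matching positive result. They proved the latter for bounded log-likelihood ratios or Gaussian observations under a \emph{distinctness} assumption, namely $P_{ac}\ne P_{bc}$ for all $c$ and all $a\neq b$. Distinctness fails already for the symmetric model with three communities. Gaudio and Guan \cite{GG} removed it for $k=2$, $d\ge2$ and left $k\ge3$ open.

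Two papers from 2026 are closest to ours. Gaudio and Jin \cite{GJ26} found the threshold for the distance-dependent GHCM. Their algorithm needs finite range, bounded log-likelihood ratios, distinctness, and that any two kernels agree at almost all or almost no distances in the range. Hoeneveld, Otto, and Sala \cite{HOS} replaced the last two assumptions by a separation condition at short distances and a ``witness-connectivity'' condition. The latter is not implied by $I>1$, and their simulations suggest that it is unnecessary for $d=2$. Theorem~\ref{thm:ach} removes all of these assumptions. To our knowledge, the general threshold for $d=1$, the boundary cases, and the case of infinite range have not been determined before.

Several of our tools come from earlier work. The CH-divergence is due to Abbe and Sandon \cite{AS}. Refining an almost-exact labeling vertex by vertex is the strategy of \cite{AS,MNS,GNW}, and Mossel, Neeman, and Sly \cite{MNS} characterized exact recovery in the planted bisection model by a single-vertex error probability. Optimizing over balanced labelings of a small region appears in \cite{GGNW}, and aligning overlapping local solutions appears in \cite{CKST}. Frieze and Kannan \cite{FK} introduced the use of weak regularity for dense optimization problems. Examining the two extreme points of a cluster is a familiar device for random geometric graphs \cite{Penrose}. Counting ambiguous vertices by the second moment method follows \cite{ABS}.

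\subsection{Notation and Organization}
Throughout, $[k]=\{1,\dots,k\}$ and $\ell=\log n$. We write $|A|$ for Lebesgue measure or cardinality, and $B_R$ for the closed ball of radius $R$ about the origin. Positive constants $c,C$ and the constants in $O(\cdot)$ do not depend on $n$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

We use three standard facts about a Poisson process $\xi$ with finite intensity measure $\nu$ \cite{LP}. First, $\E\prod_{w\in\xi}f(w)=\exp(-\int(1-f)\,d\nu)$ for $f\ge0$. Second, the Mecke formula states that $\E\sum_{w\in\xi}F(w,\xi-w)=\int\E F(w,\xi)\,\nu(dw)$, and similarly for pairs of distinct points. Third, if $\xi_t$ has intensity $t\nu$ and $F$ is bounded, then $\frac{d}{dt}\E F(\xi_t)=\int\E[F(\xi_t+w)-F(\xi_t)]\,\nu(dw)$.

Section~\ref{sec:model} states the results and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:single} computes the single-vertex error. Sections~\ref{sec:rigid} to \ref{sec:refine} prove achievability, Section~\ref{sec:imp} proves impossibility, and Section~\ref{sec:conc} lists open questions.

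\section{Model and Main Results}\label{sec:model}
We measure length in units of $(\log n)^{1/d}$. Apart from this rescaling, the following is the model of \cite{GJ26}, without the requirement of finite range.

\begin{definition}[GHCM]
Fix $\lambda>0$, $d\ge1$, $k\ge2$, and a probability vector $\pi$ on $[k]$ with positive entries. For $a,b\in[k]$, let $P_{ab}(t)=P_{ba}(t)$ be a probability measure on a standard Borel space, depending measurably on $t\ge0$. Let $T\subset\R^d$ be the centered cube of volume $n/\ell$, regarded as a flat torus with distance $\|u-v\|$.
\begin{enumerate}
\item The vertex set $V$ is a Poisson process on $T$ with intensity $\lambda\ell$.
\item The labels $\sigma^*(v)$, $v\in V$, are independent with law $\pi$.
\item Given these, each pair of distinct vertices independently receives an observation $Y_{uv}=Y_{vu}$ with law $P_{\sigma^*(u)\sigma^*(v)}(\|u-v\|)$.
\end{enumerate}
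The model has \emph{finite range} if $P_{ab}(t)$ does not depend on $(a,b)$ for all large $t$.
\end{definition}

A permutation $\omega$ of $[k]$ is \emph{permissible} if $\pi_{\omega(a)}=\pi_a$ and $P_{\omega(a)\omega(b)}(t)=P_{ab}(t)$ for all $a,b$ and almost every $t$. These permutations form a group $\Omega$. An estimator $\tilde\sigma$ is given the parameters, the locations, and the observations. It \emph{succeeds} if $\tilde\sigma=\omega\circ\sigma^*$ for some $\omega\in\Omega$, and it achieves \emph{exact recovery} if it succeeds w.h.p.

Let $p_{ab}(\cdot;t)=p_{ba}(\cdot;t)\in[0,k^2]$ be a jointly measurable density of $P_{ab}(t)$ with respect to the probability measure $k^{-2}\sum_{a',b'}P_{a'b'}(t)$. Integrals of densities are always taken against this measure, and $p_{ab}(Y_{uv})$ means $p_{ab}(Y_{uv};\|u-v\|)$. A \emph{site} is a pair $w=(x,c)\in\R^d\times[k]$. We give sites the measure $\mu=\lambda\,\mathrm{Leb}\otimes\pi$ and write $p_a^w=p_{ac}(\cdot;\|x\|)$. For $a\ne b$, $s\in(0,1)$, and $D\subseteq\R^d$, define
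\[
\phi^s_{ab}(w)=\int(p_a^w)^{1-s}(p_b^w)^s,\qquad
I^D_{ab}(s)=\int_{D\times[k]}(1-\phi^s_{ab})\,d\mu,\qquad I_{ab}(s)=I_{ab}^{\R^d}(s),
\]
and
\[
I_{ab}=\sup_{0<s<1}I_{ab}(s),\qquad I^{(n)}_{ab}=\sup_{0<s<1}I^T_{ab}(s),\qquad
J_{ab}=\int\Big(\int_{\{p_b^w=0\}}p_a^w\Big)\,\mu(dw),\qquad I=\min_{a\ne b}I_{ab}.
\]
These quantities may be infinite. For finite range, $I$ is the scaled CH-divergence of \cite{GJ25,GJ26}. The quantity $J_{ab}$ measures observations that are possible under label $a$ but impossible under label $b$.

For $d=1$ we need one more quantity. For $\omega\in\Omega$, set
\begin{equation}\label{eq:W}
r^\omega_{ac}=\esssup\{t\ge0:P_{ac}(t)\ne P_{a\omega(c)}(t)\},\qquad
W=\min_{\omega\in\Omega\setminus\{\mathrm{id}\}}\ \max_{\Pi}\ \sum_{a,c}\Pi_{ac}\,r^\omega_{ac}.
\end{equation}
Here $\Pi$ ranges over the probability distributions on $[k]^2$ with both marginals equal to $\pi$. The essential supremum of a null set is $0$, we put $0\cdot\infty=0$, and $W=\infty$ if $\Omega$ is trivial.

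Our local and global conditions are the following.
\begin{itemize}
\item[(L)] For all $a\ne b$, either $I_{ab}>1$, or
\[
I_{ab}=1,\qquad \max\{J_{ab},J_{ba}\}<1,\qquad\text{and}\qquad n^{1-I^{(n)}_{ab}}=o\big(\sqrt{\log n}\big).
\]
\item[(G)] Either $d\ge2$, or $d=1$ and $\lambda W>1$.
\end{itemize}
The last requirement in (L) is automatic for finite range, since then $I^{(n)}_{ab}=I_{ab}$ for large $n$. If in addition the laws at each distance are mutually absolutely continuous, then (L) simply says $I\ge1$.

\begin{theorem}[Achievability]\label{thm:ach}
If (L) and (G) hold, then a deterministic polynomial-time algorithm achieves exact recovery. If $I>1$ or the range is finite, its running time is $O(n\log n)$ w.h.p.
\end{theorem}

\begin{theorem}[Impossibility]\label{thm:imp}
If (L) or (G) fails, then no estimator achieves exact recovery. If $I<1$, or if $d=1$ and $\lambda W<1$, then the success probability of every estimator tends to $0$.
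\end{theorem}

The running time charges unit cost for arithmetic, for reading an observation, and for evaluating $p_{ab}$ or $\int p_{ab}^2$. The algorithm uses constants that depend on the model. One of them comes from a compactness argument and is not explicit.

Condition (L) has a direct meaning. Place an extra vertex with label $a$ at the origin. Let $\bP_a$ be the law of its \emph{view}, which consists of the locations and labels of all other vertices and their observations with the extra vertex. Put $\err_{ab}=\int\min\{d\bP_a,d\bP_b\}$. This is the least possible sum of the two error probabilities in testing $a$ against $b$ when all other labels are known.

\begin{prop}\label{prop:L}
Condition (L) holds if and only if $\err_{ab}=o(1/n)$ for all $a\neq b$.
\end{prop}

The GSBM has $k=2$, a uniform prior, $P_{11}=P_{22}=\mathrm{Bern}(f_{\rm in})$, and $P_{12}=\mathrm{Bern}(f_{\rm out})$. Here $I_{12}(s)$ is concave and symmetric about $1/2$, and the four numbers $r^\omega_{ac}$ for the swap $\omega$ coincide. This gives the following extension of \cite[Theorems 1 and 2]{GJ25}.

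\begin{corollary}
For the GSBM with arbitrary measurable $f_{\rm in},f_{\rm out}:[0,\infty)\to[0,1]$, Theorems~\ref{thm:ach} and \ref{thm:imp} hold with $W=\esssup\{t:f_{\rm in}(t)\ne f_{\rm out}(t)\}$ and
\[
I=\lambda\int_{\R^d}\Big(1-\sqrt{f_{\rm in}f_{\rm out}}-\sqrt{(1-f_{\rm in})(1-f_{\rm out})}\Big)(\|x\|)\,dx .
\]
In particular, under the assumptions of \cite{GJ25}, exact recovery is possible if and only if $I\ge1$ and either $d\ge2$ or $\lambda r>1$.
\end{corollary}

Conjecture 1 of \cite{GGNW} concerns kernels that are constant on $[0,1]$ and uninformative beyond. It predicts that the maximum a posteriori (MAP) estimator achieves exact recovery when $I>1$ and one of the following holds: (1) $d\ge2$; (2) $d=1$ and $\lambda>1$; (3) $d=1$ and $|\Omega|=1$.

\begin{corollary}
Cases (1) and (3) of the conjecture are true. Case (2) is false, and the correct condition in place of $\lambda>1$ is $\lambda W>1$.
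\end{corollary}
\begin{proof}
The MAP estimator achieves exact recovery whenever some estimator does (Lemma~\ref{lem:post}), so only a counterexample is needed. Take $d=1$, $k=3$, a uniform prior, and $\lambda=5/4$. On $[0,1]$, let $P_{aa}=\mathrm{Bern}(0.99)$ and $P_{ab}=\mathrm{Bern}(0.01)$ for $a\ne b$. Then $I=\frac53(1-2\sqrt{0.0099})>1.3$. For the transposition $\omega=(1\,2)$ we have $r^\omega_{ac}=\1\{a,c\in\{1,2\}\}$. Hence $\lambda W\le\frac54\cdot\frac23<1$.
\end{proof}

\section{Exact Recovery Algorithm}\label{sec:alg}
The algorithm has two phases. Phase I labels many overlapping windows of constant size, each from scratch, and then aligns the results. Phase II corrects the remaining errors. We assume (L) and (G) in this section and in Sections~\ref{sec:rigid} to \ref{sec:refine}.

\subsection{Choice of Constants}
Call a pair $a\ne b$ \emph{critical} if $I_{ab}=1$. When $I_{ab}<\infty$, the concave function $I_{ab}(s)$ has limits $J_{ab}$ at $0$ and $J_{ba}$ at $1$ (see Section~\ref{sec:single}). By (L) we may therefore fix $s_{ab}\in(0,1)$ with $I_{ab}(s_{ab})=1$ for critical pairs and $I_{ab}(s_{ab})>1$ for the others.

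Let $S_{ab}=\{w:\phi^{1/2}_{ab}(w)<1\}$ be the set of sites that carry information about $a$ versus $b$. Then $\mu(S_{ab})\ge I_{ab}(s_{ab})\ge1$. If $\mu(S_{ab})=1$, the two laws would be singular at almost every site of $S_{ab}$, giving $I_{ab}=J_{ab}=1$. Hence $\mu(S_{ab})>1$.

Fix $\kappa\in(0,1)$ with $\mu\{\phi_{ab}^{1/2}\le1-\kappa\}>1+\kappa$ for all $a\neq b$. Fix $0<\eta\le\kappa^2/20$ with $I_{ab}(s_{ab})>1+4\eta$ for all noncritical pairs, and let $\gamma=\frac\eta4\min_{a\ne b}s_{ab}$. Fix $0<\zeta<\pi_{\min}/2$ such that $3\zeta<|\pi_a-\pi_b|$ whenever $\pi_a\neq\pi_b$. Then take $R$ so large that the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\mu\{w\in B_R\times[k]:\phi^{1/2}_{ab}(w)\le1-\kappa\}\ge1+\kappa$ for all $a\ne b$.
\item\label{R2} $I^{B_R}_{ab}(s_{ab})$ is at least $1-\gamma/2$ for critical pairs and at least $1+4\eta$ for the others.
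\item\label{R3} Every permutation that preserves $\pi$, and preserves $(P_{ab}(t))_{a,b}$ for almost every $t\le R$, lies in $\Omega$.
\item\label{R4} If $d=1$, then $\lambda W^R>1$, where $r_{ac}^{\omega,R}$ and $W^R$ are defined by \eqref{eq:W} with $t$ restricted to $[0,R]$.
\item\label{R5} For each $a$, a Poisson variable with mean $\lambda\pi_aR^d\ell$ is within $\zeta\lambda R^d\ell$ of its mean with probability $1-O(1/n)$.
\end{enumerate}
The first four hold for large $R$ by monotone convergence, and the last by a Chernoff bound. Next take $\theta>0$ so small that
\begin{equation}\label{eq:theta}
\delta:=\max_{s\in\{1/2\}\cup\{s_{ab}:a\ne b\}}\big(\theta^s+\theta^{1-s}+\theta\big)\quad\text{satisfies}\quad\delta\le1\quad\text{and}\quad3\delta\lambda|B_R|\le\gamma/2.
\end{equation}
Take $\epsilon>0$ with
\begin{equation}\label{eq:eps}
8\epsilon<\lambda\pi_{\min}R^d\qquad\text{and}\qquad7^d\epsilon\log(1+k^2/\theta)\le\eta/4 .
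\end{equation}
Finally, let $j\ge3$ be the integer that Proposition~\ref{prop:stable} provides for this $\epsilon$.

\subsection{The Algorithm}
A \emph{block} is a cube $R(\mathbf i+[0,1)^d)$ with $\mathbf i\in\mathbb Z^d$. Let $Q_j=[-jR,jR)^d$ and $\calC=[-2R,2R]^d$. Choose a regular grid of \emph{centers} on $T$ with spacing in $[R/2,R]$. A center $z$ has the \emph{window} $z+Q_j$, divided into translated blocks, and the \emph{core} $z+\calC$. For large $n$, toroidal and Euclidean distances agree within a window.

\begin{definition}[Balanced Labeling]
A labeling of a window is \emph{$\alpha$-balanced} if, for each block and each $a$, the number of vertices in the block with label $a$ is within $\alpha\lambda R^d\ell$ of $\lambda\pi_aR^d\ell$.
\end{definition}

We rate a labeling $\tau$ of a window by the quadratic (Brier) score
\begin{equation}\label{eq:Phi}
\Phi(\tau)=\sum_{u\ne v}A^{\tau(u)\tau(v)}_{uv},\qquad
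A^{ab}_{uv}=\1\{0<\|u-v\|\le R\}\Big(2p_{ab}(Y_{uv})-\int p_{ab}(\cdot;\|u-v\|)^2\Big),
\end{equation}
summed over ordered pairs in the window. Unlike the log-likelihood, this score always has bounded terms: $|A^{ab}_{uv}|\le2k^2$. In Phase II we use the smoothed log-likelihood
\[
\Lambda_v(a;\sigma)=\sum_{u\in V:\ 0<\|u-v\|\le R}\log\big(p_{a\sigma(u)}(Y_{uv})+\theta\big).
\]

\begin{algorithm}[ht]
\caption{\texttt{Exact Recovery}}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Phase I} (\texttt{Fit} and \texttt{Stitch})
\For{each center $z$}
\State Build the list of candidate labelings of $z+Q_j$ from Lemma~\ref{lem:list}.
\State Let $\tau_z$ maximize $\Phi$ among the $2\zeta$-balanced candidates. If there are none, return \texttt{FAIL}.
\EndFor
\State Fix a rooted spanning tree of the nearest-neighbor grid of centers.
\For{each non-root center $z'$, in breadth-first order, with parent $z$}
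\State Replace $\tau_{z'}$ by the labeling $\omega\circ\tau_{z'}$, $\omega\in\Omega$, that agrees most with $\tau_z$ on $z+[0,R)^d$.
\EndFor
\State For each $v$, set $\hat\sigma(v)=\tau_z(v)$, where $z$ is a center nearest to $v$.
\Statex \textbf{Phase II} (\texttt{Refine})
\For{$v\in V$}
\State Let $\calL_v=\{a:\Lambda_v(a;\hat\sigma)\ge\max_b\Lambda_v(b;\hat\sigma)-\eta\ell\}$.
\State If $\calL_v=\{a\}$, call $v$ \emph{settled} and set $\tilde\sigma(v)=a$.
\EndFor
\For{each unsettled $v$}
\State Let $\tilde\sigma(v)$ maximize $\prod_{u\text{ settled}}p_{a\tilde\sigma(u)}(Y_{uv})$ over $a\in\calL_v$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Proof Outline}
A window has $e^{O(\ell)}$ labelings but order $\ell^2$ observations. So a labeling with a nearly maximal score must predict nearly the right law for almost all pairs. We need to show that such a labeling is close to $\omega\circ\sigma^*$ on the core for some $\omega\in\Omega$. The difficulty is that, among order $n/\ell$ windows, some contain large regions where certain communities are missing.

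We pass to a limit in which the density and the window both become infinite. The missing sites then have $\mu$-measure at most $1$. Far from the origin the labeling is correct up to a symmetry. At the leftmost error, the informative sites to the left must all be missing, and these have measure more than $1/2$. The same holds to the right of the rightmost error, which is a contradiction. For $d=1$ the two ends of the line may carry different symmetries. The same argument then forces an abrupt change from one to the other, which requires missing sites of measure at least $\lambda W^R>1$.

In Phase II we show that unsettled vertices are rare and barely interact. The last step of the algorithm is therefore essentially the optimal single-vertex test, which is what lets us reach the threshold itself.

\section{Labeling a Single Vertex}\label{sec:single}
This section proves Proposition~\ref{prop:L}. Fix $a\ne b$ and abbreviate $p=p_a^w$, $q=p_b^w$, and $\phi^s=\phi^s_{ab}(w)$. We have $2(1-\phi^{1/2})=\int(\sqrt p-\sqrt q)^2$. Comparing integrands shows that for $s\in[s_0,1-s_0]$, $i\in\{2,4\}$, and $0<t\le1$,
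\begin{align}
\int_{\{pq>0\}}p^{1-s}q^s\,|\log(q/p)|^i&\le C_{s_0}(1-\phi^{1/2}),\label{eq:mom}\\
\int_{\{|\log(q/p)|>t\}}(p+q)&\le Ct^{-2}(1-\phi^{1/2}).\label{eq:tail}
\end{align}
The function $s\mapsto1-\phi^s$ is concave and nonnegative, so it is at most $2(1-\phi^{1/2})$. If $I_{ab}<\infty$, dominated convergence gives $I_{ab}(0+)=J_{ab}$, $I_{ab}(1-)=J_{ba}$, and
\begin{equation}\label{eq:second}
-I_{ab}''(s)=\iint_{\{pq>0\}}p^{1-s}q^s\log^2(q/p)\,d\mu .
\end{equation}

Under $\bP_a$ the view is a Poisson process of pairs (site, observation) with intensity $\ell p\,d\mu$ over $T$. Let $Z=\log(d\bP_b/d\bP_a)$, which is the sum of $\log(q/p)$ over its points. Put $\Gamma(s)=-\ell I^T_{ab}(s)$. Then $(d\bP_a)^{1-s}(d\bP_b)^s=e^{\Gamma(s)}d\bP^s$, where $\bP^s$ is the Poisson law with intensity $\ell p^{1-s}q^s\,d\mu$. Under $\bP^s$, the variable $Z$ has mean $\Gamma'(s)$ and variance $\Gamma''(s)$, and
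\begin{equation}\label{eq:tilt}
\err_{ab}=e^{\Gamma(s)}\,\mathbf E^s\big[\exp\big(\min\{-sZ,(1-s)Z\}\big)\big].
\end{equation}

\begin{lemma}\label{lem:single}
\begin{enumerate}[label=(\alph*)]
\item If $I_{ab}>1$, then $\err_{ab}=o(1/n)$. If $I_{ab}<\infty$, then $\err_{ab}=n^{-I_{ab}+o(1)}$.
\item If $I_{ab}=1>\max\{J_{ab},J_{ba}\}$, then $\err_{ab}=\Theta\big(n^{-I^{(n)}_{ab}}/\sqrt\ell\big)$.
\item If $I_{ab}=1=\max\{J_{ab},J_{ba}\}$, then $\err_{ab}\ge c/n$ for large $n$.
\end{enumerate}
\end{lemma}
Since $J_{ab},J_{ba}\le I_{ab}$, these three statements imply Proposition~\ref{prop:L}.

\begin{proof}
(a) The upper bounds follow from $\err_{ab}\le e^{\Gamma(s)}$ and $I^T_{ab}(s)\to I_{ab}(s)$. For the lower bound, fix $0<s_0<1/4$ and let $s$ minimize $\Gamma$ on $[s_0,1-s_0]$. The minimum inside \eqref{eq:tilt} is a $1$-Lipschitz function of $Z$, so Jensen's inequality gives
\[
\log\err_{ab}\ge\Gamma(s)+\min\{-s\Gamma'(s),(1-s)\Gamma'(s)\}-\sqrt{\Gamma''(s)}.
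\]
The last term is $O(\sqrt\ell)$ by \eqref{eq:mom}. The middle term vanishes if $s$ is interior. If $s=s_0$, then $0\le\Gamma'(s)\le4\ell I_{ab}$, because $\Gamma$ is convex with values in $[-\ell I_{ab},0]$. The middle term is then at least $-4s_0\ell I_{ab}$, and the case $s=1-s_0$ is symmetric. Thus $\log\err_{ab}\ge-(1+4s_0)\ell I_{ab}-O(\sqrt\ell)$, and $s_0$ was arbitrary.

(b) The function $I_{ab}(s)$ is not constant, so $p$ and $q$ differ on a part of $\{pq>0\}$ of positive measure. By \eqref{eq:second} it is strictly concave, and its maximizer $s_*$ lies in $(0,1)$. The maximizers $s_n$ of $I^T_{ab}$ therefore converge to $s_*$. Under $\bP^{s_n}$, the variable $Z$ is a sum of $\lfloor\ell\rfloor$ i.i.d.\ compound Poisson variables. These have mean zero, variance $\Theta(1)$, and, by \eqref{eq:mom}, fourth moment $O(1)$. By the Berry--Esseen theorem, $Z$ lies in any given unit interval with probability $O(\ell^{-1/2})$. It also lies in $[-C,C]$ with probability at least $\ell^{-1/2}$ if $C$ is large. So the expectation in \eqref{eq:tilt} is $\Theta(\ell^{-1/2})$.

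(c) By symmetry assume $J_{ab}=1$. Then $\psi(s)=1-I_{ab}(s)$ is convex and nonnegative, with $\psi(0+)=0$. If $p=q$ almost everywhere on $\{pq>0\}$, then $\err_{ab}=\bP_a(Z>-\infty)\ge1/n$.

Otherwise \eqref{eq:second} shows that $\psi''\ge c$ on $(0,1/2]$. Splitting that integral according to the sign of $\log(q/p)$ gives $\psi''(2s)\le\psi''(s)+\psi''(1/2)\le C\psi''(s)$ for $s\le1/4$. Integrating twice and using $\psi'(0+)\ge0$, we get $\psi(2s)\le C_1\psi(s)$ for $s\le1/4$. For large $n$, choose $s\le1/4$ with $\ell\psi(s)=1$.

Keeping $n$ fixed, extend the view from $T$ to a large bounded set $D\supset T$ in $\R^d$. Extra data can only decrease $\err_{ab}$, so $\err_{ab}\ge\bP_a(Z^D\ge0)$, where $Z^D$ is the extended log-likelihood ratio. The event $\{Z^D>-\infty\}$ has probability at least $1/n$, and this probability tends to $1/n$ as $D\uparrow\R^d$. Conditionally on this event, the first two moments of $e^{sZ^D}$ therefore tend to $e^{\ell\psi(s)}=e>2$ and $e^{\ell\psi(2s)}\le e^{C_1}$. By the Paley--Zygmund inequality, $\{e^{sZ^D}\ge1\}$ has conditional probability at least $e^{-C_1}$ when $D$ is large.
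\end{proof}

\section{Rigidity of the Continuum Limit}\label{sec:rigid}
We now prove the deterministic statement behind Phase I. Define the symmetric sets
\[
\Delta(a,c;b,c')=\{x\in B_R:P_{ac}(\|x\|)\ne P_{bc'}(\|x\|)\}.
\]
Let $S^R_{ab}=S_{ab}\cap(B_R\times[k])$, so that $\mu(S^R_{ab})\ge1+\kappa$ by \ref{R1}. Translations act on the spatial coordinate of a site. Below, $m_{ab}$ represents the vertices with true label $a$ and estimated label $b$.

\begin{prop}\label{prop:rigid}
Let $m_{ab}$, $a,b\in[k]$, be locally finite, absolutely continuous measures on $\R^d$. Let $E_{ab}$ be the set where the density of $m_{ab}$ is positive, and let $\calV=\{(x,a):x\notin\bigcup_bE_{ab}\}$ be the set of vacant sites. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item $\mu(\calV)\le1$;
\item $(m_{ab}\otimes m_{cc'})\{(x,y):x-y\in\Delta(a,c;b,c')\}=0$ for all $a,b,c,c'$;
\item for every block $B$ and label $a$, we have $|\sum_bm_{ab}(B)-\lambda\pi_aR^d|\le\zeta\lambda R^d$ and $|\sum_bm_{ba}(B)-\lambda\pi_aR^d|\le2\zeta\lambda R^d$.
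\end{enumerate}
Then there is $\omega\in\Omega$ such that $m_{ab}=0$ whenever $b\ne\omega(a)$.
\end{prop}

\begin{proof}
Let $F_{ab}$ be the closed support of $m_{ab}$. We may assume $E_{ab}\subseteq F_{ab}$. The function $x\mapsto|E_{cc'}\cap(x+\Delta(a,c;b,c'))|$ is continuous, because translation is continuous in $L^1$. By (ii) it vanishes $m_{ab}$-almost everywhere. Hence
\begin{equation}\label{eq:star}
|E_{cc'}\cap(x+\Delta(a,c;b,c'))|=0\qquad\text{for every }x\in F_{ab}.
\end{equation}

\emph{Step 1: separation.} Choose $\rho>0$ such that $|\Delta\setminus(\Delta+z)|<\kappa/(\lambda k)$ for all $\|z\|\le\rho$ and all of the sets $\Delta$ above. We claim that if $x\in F_{ab}$, $x'\in F_{a'b}$, and $\|x-x'\|\le\rho$, then $a=a'$.

Suppose that $a\ne a'$, and let $(y,c)\in(x+S^R_{aa'})\setminus\calV$. Then $y\in E_{cc'}$ for some $c'$. Since $P_{ac}$ and $P_{a'c}$ differ at distance $\|y-x\|$, the point $y-x$ lies in $\Delta(a,c;b,c')$ or in $\Delta'=\Delta(a',c;b,c')$. Applying \eqref{eq:star} at $x$ and at $x'$, we find that $y\in(x+\Delta')\setminus(x'+\Delta')$, outside a null set of $y$. Summing over $c$ and $c'$ gives $\mu((x+S^R_{aa'})\setminus\calV)<\kappa$. By (i), this contradicts $\mu(S^R_{aa'})\ge1+\kappa$.

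\emph{Step 2: behavior at infinity.} Let $K=\bigcap_a\bigcup_bF_{ab}$. Its complement has finite measure by (i). For $x\in K$, choose $\omega_x(a)$ with $x\in F_{a\omega_x(a)}$. By Step 1, $\omega_x$ is injective and hence a permutation. Applying Step 1 to the pairs $(\omega_x^{-1}(b),b)$ and $(a,b)$ shows that
\begin{equation}\label{eq:local}
x\in K,\quad y\in F_{ab},\quad\|x-y\|\le\rho\qquad\Longrightarrow\qquad b=\omega_x(a).
\end{equation}
Outside some large ball, every point $y$ is within $\rho/3$ of some $x\in K$. By \eqref{eq:local}, the permutation $\omega_x$ does not depend on the choice of $x$ and is a locally constant function of $y$. It is thus constant on each component of the exterior of the ball. Let $\omega_-$ and $\omega_+$ be its values as the first coordinate $y_1$ tends to $-\infty$ and $+\infty$. If $d\ge2$, the exterior is connected and $\omega_-=\omega_+$. By \eqref{eq:local}, a point of $F_{ab}$ in the exterior has $b=\omega_\pm(a)$, according to its component.

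We check that $\omega=\omega_\pm$ is permissible. Let $x\in K$ go to infinity in the corresponding component. Since $\calV$ has finite measure, $|(x+B_R)\setminus E_{c\omega(c)}|\to0$. As $x\in F_{a\omega(a)}$, \eqref{eq:star} forces $|\Delta(a,c;\omega(a),\omega(c))|=0$. On a distant block $B$ we also have $\sum_bm_{ab}(B)=m_{a\omega(a)}(B)=\sum_bm_{b\omega(a)}(B)$. Then (iii) gives $|\pi_a-\pi_{\omega(a)}|\le3\zeta$, and so $\pi_a=\pi_{\omega(a)}$. By \ref{R3}, $\omega\in\Omega$.

\emph{Step 3: extreme errors.} The hypotheses are unchanged if the second index is relabeled by an element of $\Omega$. So we may assume $\omega_-=\mathrm{id}$, and we write $\omega=\omega_+$. Consider the closed sets
\[
F^-=\bigcup_{b\ne a}F_{ab},\qquad F^+=\bigcup_{b\neq\omega(a)}F_{ab}.
\]
If $F^-$ is empty, we are done, so suppose it is not. If $\omega=\mathrm{id}$, then $F^-=F^+$ is compact. If $\omega\ne\mathrm{id}$, then $d=1$, the set $F^-$ is bounded below, and $F^+$ is nonempty and bounded above. In both cases there is a point $x^-\in F^-$ with least first coordinate and a point $x^+\in F^+$ with greatest first coordinate.

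Say $x^-\in F_{ab}$ with $b\ne a$. A nonvacant site $(y,c)$ with $y_1<x^-_1$ has $y\in E_{cc}$. By \eqref{eq:star}, almost no such site lies in $x^-+S^R_{ab}$. Since $S^R_{ab}$ is symmetric under reflection through the origin,
\[
\mu(\calV\cap\{y_1<x^-_1\})\ge\mu(S^R_{ab})/2>1/2.
\]
Similarly, say $x^+\in F_{a'b'}$ with $b'\ne\omega(a')$. A nonvacant site $(y,c)$ with $y_1>x_1^+$ has $y\in E_{c\omega(c)}$. Since $P_{b'\omega(c)}=P_{\omega^{-1}(b')c}$ at almost every distance, almost no such site lies in $x^++S^R_{a'\omega^{-1}(b')}$. Thus $\mu(\calV\cap\{y_1>x_1^+\})>1/2$. By (i) the two half-spaces must overlap, that is, $x_1^+<x_1^-$. This is impossible if $\omega=\mathrm{id}$.

\emph{Step 4: an abrupt change in dimension one.} It remains to rule out $d=1$, $\omega\ne\mathrm{id}$, and $x^+<x^-$. Pick $z\in(x^+,x^-)$. A nonvacant site $(x,a)$ with $x<z$ has $x\in E_{aa}$, and a nonvacant site $(y,c)$ with $y>z$ has $y\in E_{c\omega(c)}$. Put
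\[
\alpha_a=|\{x<z:(x,a)\in\calV\}|,\qquad\beta_c=|\{y>z:(y,c)\in\calV\}|.
\]
By (ii) and Fubini's theorem, for almost every positive $t\in\Delta(a,c;a,\omega(c))$ and almost every $x\in(z-t,z)$, one of the sites $(x,a)$ and $(x+t,c)$ is vacant. Hence $\alpha_a+\beta_c\ge t$ for such $t$, and so $\alpha_a+\beta_c\ge r^{\omega,R}_{ac}$. For every $\Pi$ with marginals $\pi$, it follows that
\[
\lambda\sum_{a,c}\Pi_{ac}r^{\omega,R}_{ac}\le\lambda\sum_a\pi_a(\alpha_a+\beta_a)=\mu(\calV)\le1 .
\]
This contradicts \ref{R4}.
\end{proof}

\section{Labeling the Windows}\label{sec:windows}
Define $h_{ac;bc'}(x)=\1\{x\in B_R\}\int(p_{ac}-p_{bc'})^2$, with the densities taken at distance $\|x\|$. This function is positive exactly on $\Delta(a,c;b,c')$. The \emph{discrepancy} of two labelings of a window is
\[
\calD(\sigma,\tau)=\sum_{u\ne v}h_{\sigma(u)\sigma(v);\tau(u)\tau(v)}(u-v).
\]
Expanding the square shows that, for each fixed labeling $\tau$,
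\begin{equation}\label{eq:proper}
\E[\Phi(\sigma^*)-\Phi(\tau)\mid V,\sigma^*]=\calD(\sigma^*,\tau).
\end{equation}
The functions $h$ are only measurable, so we need the next lemma in order to pass $\calD$ to a limit.

\begin{lemma}\label{lem:rare}
For every cube $Q$ and $\alpha>0$ there is $\beta>0$ with the following property. If $|\calN|\le\beta$, then with probability $1-O(1/n)$ at most $\alpha\ell^2$ ordered pairs of distinct vertices $u,v\in Q$ have $u-v\in\calN$.
\end{lemma}
\begin{proof}
For a large constant $C$, the cube contains at most $C\ell$ vertices with probability $1-O(1/n)$. Condition on their number, so that the vertices $u_1,u_2,\dots$ are i.i.d.\ uniform. Let $X_i=(C\ell)^{-1}|\{i'<i:u_i-u_{i'}\in\calN\cup(-\calN)\}|$. Then $X_i\in[0,1]$, and its mean given $u_1,\dots,u_{i-1}$ is at most $2\beta/|Q|$. The number of pairs in question is at most $2C\ell\sum_iX_i$, and for $t>0$,
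\[
\P\Big(\sum_iX_i\ge\frac{\alpha\ell}{2C}\Big)\le\exp\Big(-\frac{t\alpha\ell}{2C}+\frac{2C\ell(e^t-1)\beta}{|Q|}\Big).
\]
This is at most $1/n$ if we take $t=4C/\alpha$ and then $\beta$ small.
\end{proof}

For each $i\ge1$ and each of the finitely many functions $h=h_{ac;bc'}$, choose an open set $U_{h,i}\supseteq\{h\ge1/i\}$. By outer regularity we can make $\calN_i=\bigcup_h(U_{h,i}\setminus\{h\ge1/i\})$ so small that Lemma~\ref{lem:rare} applies with $Q=Q_i$ and $\alpha=1/i$. Also fix a sequence $f_1,f_2,\dots$ in $C_c(\R^d\times[k])$ such that every function in this space is a uniform limit of terms of the sequence supported in a common compact set.

\begin{definition}[Typical Window]
A finite point set in $Q_j$ with labeling $\sigma$ is \emph{$j$-typical} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\sigma$ is $\zeta$-balanced.
\item\label{T2} $\ell^{-1}\sum_vf_i(v,\sigma(v))\le1+\int(e^{f_i}-1)\,d\mu$ for each $i\le j$ such that $f_i$ is supported in $Q_j\times[k]$.
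\item\label{T3} For each $i\le j$, at most $\ell^2/i$ ordered pairs of distinct points $u,v\in Q_i$ have $u-v\in\calN_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
For fixed $j$, w.h.p.\ every window, translated to $Q_j$ and labeled by $\sigma^*$, is $j$-typical.
\end{lemma}
\begin{proof}
Markov's inequality for $\exp(\sum_vf_i(v,\sigma^*(v)))$ shows that each inequality in \ref{T2} fails with probability at most $e^{-\ell}=1/n$. By \ref{R5} and Lemma~\ref{lem:rare}, conditions \ref{T1} and \ref{T3} fail with probability $O(1/n)$. There are $O(n/\ell)$ windows.
\end{proof}

\begin{prop}\label{prop:stable}
For every $\epsilon>0$ there is $j\ge3$ such that the following holds for all $\ell\ge j$. Suppose that a point set with labeling $\sigma$ is $j$-typical, that $\tau$ is $2\zeta$-balanced, and that $\calD(\sigma,\tau)\le\ell^2/j$. Then for some $\omega\in\Omega$, the labelings $\tau$ and $\omega\circ\sigma$ differ on at most $\epsilon\ell$ points of $\calC$.
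\end{prop}
\begin{proof}
Suppose that for each $j$ there is a counterexample $(\ell_j,\sigma_j,\tau_j)$. Let $m^j_{ab}$ put mass $1/\ell_j$ on each point $v$ with $\sigma_j(v)=a$ and $\tau_j(v)=b$. By \ref{T1}, these measures are uniformly bounded on each compact set. Along a subsequence they converge vaguely to measures $m_{ab}$. We verify the hypotheses of Proposition~\ref{prop:rigid}.

Define a measure on sites by $m(A\times\{a\})=\sum_bm_{ab}(A)$. By \ref{T2},
\[
\int f\,dm\le1+\int(e^f-1)\,d\mu
\]
holds for each $f=f_i$, and hence for all $f\in C_c$. By bounded approximation in $L^1(m+\mu)$, it holds for all bounded Borel $f$ with bounded support. Let $A$ be a bounded Borel set of sites. If $\mu(A)=0$, taking $f=t\1_A$ with $t\to\infty$ gives $m(A)=0$. If $m(A)=0$, taking $f=-t\1_A$ with $t\to\infty$ gives $\mu(A)\le1$. Thus the $m_{ab}$ are absolutely continuous and (i) holds. Block boundaries are then null sets, so the balance conditions pass to the limit and give (iii).

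For (ii), fix $h=h_{ac;bc'}$ and $i\le j$. Consider ordered pairs of distinct points $u,v\in Q_i$ whose label pairs under $(\sigma_j,\tau_j)$ are $(a,b)$ and $(c,c')$. At most $i\ell_j^2/j$ of them have $h(u-v)\ge1/i$, and at most $\ell_j^2/i$ have $u-v\in\calN_i$. Pairs with $u=v$ contribute $O_i(1/\ell_j)$ to $m^j_{ab}\otimes m^j_{cc'}$. The measure of an open set is lower semicontinuous under vague convergence, so
\[
(m_{ab}\otimes m_{cc'})\{(x,y):x,y\in\operatorname{int}Q_i,\ x-y\in U_{h,i}\}\le1/i .
\]
The same bound holds with $\{h\ge1/i\}$ in place of $U_{h,i}$. The resulting sets increase to $\{(x,y):h(x-y)>0\}$ as $i\to\infty$, which proves (ii).

Let $\omega$ be given by Proposition~\ref{prop:rigid}. Since $\calC$ is compact, $\sum_{b\neq\omega(a)}m^j_{ab}(\calC)\to0$ along the subsequence. But this sum exceeds $\epsilon$ for every $j$, a contradiction.
\end{proof}

Searching all labelings of a typical window takes time $k^{O(\ell)}=n^{O(1)}$. To do better we use an algorithmic weak regularity lemma.

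\begin{lemma}[Fox, Lov\'asz, and Zhao {\cite[Theorem 2.1]{FLZ}}]\label{lem:FLZ}
Given $\epsilon'>0$ and $A\in[-1,1]^{N\times N}$, a deterministic algorithm finds, in time $(1/\epsilon')^{O(1)}N^2$, sets $S_i,T_i\subseteq[N]$ and reals $c_i$, for $1\le i\le O((1/\epsilon')^{16})$, such that $A-\sum_ic_i\1_{S_i}\1_{T_i}^\top$ has spectral norm at most $\epsilon'N$.
\end{lemma}

\begin{lemma}\label{lem:list}
For large $n$, one can compute in time $O(\ell^2)$ a list of $O(1)$ candidate labelings of a window with the following property. For every $\zeta$-balanced $\sigma$, some $2\zeta$-balanced candidate $\tau$ has $\Phi(\tau)\ge\Phi(\sigma)-\ell^2/(3j)$.
\end{lemma}
\begin{proof}
If the window has $N>2\lambda|Q_j|\ell$ vertices, no labeling is $\zeta$-balanced and we return the empty list. Otherwise apply Lemma~\ref{lem:FLZ} to each matrix $A^{ab}/(2k^2)$ from \eqref{eq:Phi}. The resulting sets and the blocks together divide the vertices into a bounded number of atoms. If two labelings have the same label counts on every atom, their scores differ by at most $4k^4\epsilon'N^2$. Choose the constant $\epsilon'$ so that this is at most $\ell^2/(6j)$.

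For a small constant $\epsilon''>0$, consider all ways to prescribe label counts on the atoms such that the counts of labels $1,\dots,k-1$ are multiples of $\lceil\epsilon''\ell\rceil$. There are $O(1)$ ways, and we list one labeling for each. Any $\sigma$ can be given such counts by changing at most $k\lceil\epsilon''\ell\rceil$ labels per atom to label $k$. Each change moves $\Phi$ by at most $8k^2N$. If $\epsilon''$ is small, these changes keep the labeling $2\zeta$-balanced and lower its score by at most $\ell^2/(6j)$.
\end{proof}

\begin{prop}\label{prop:phase1}
With high probability, Phase I runs in time $O(n\ell)$ and there is $\omega^*\in\Omega$ such that $\hat\sigma$ and $\omega^*\circ\sigma^*$ differ on at most $7^d\epsilon\ell$ vertices of every ball of radius $R$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:typical}, we may condition on $(V,\sigma^*)$ and assume that all windows are $j$-typical. Each $\Phi(\tau)$ is then a sum of $O(\ell^2)$ independent bounded terms, one per unordered pair. By Hoeffding's inequality, it is within $\ell^2/(3j)$ of its mean except with probability $2e^{-c\ell^2}$. There are $e^{O(\ell)}$ choices of a window and a labeling, so w.h.p.\ this holds for all of them.

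On that event, Lemma~\ref{lem:list} and \eqref{eq:proper} give $\calD(\sigma^*,\tau_z)\le\ell^2/j$ for every $z$. By Proposition~\ref{prop:stable}, before stitching, $\tau_z$ differs from some $\omega_z\circ\sigma^*$ with $\omega_z\in\Omega$ on at most $\epsilon\ell$ vertices of the core of $z$.

Let $\omega^*$ be the permutation at the root. Suppose that a center $z$ has already been aligned with $\omega^*$, and let $z'$ be its child. The block $z+[0,R)^d$ lies in both cores and contains at least $\lambda\pi_{\min}R^d\ell/2>4\epsilon\ell$ vertices of each community. The choice $\omega=\omega^*\omega_{z'}^{-1}$ gives at most $2\epsilon\ell$ disagreements on this block, and every other choice gives more. By induction all windows become aligned with $\omega^*$.

The vertices in a ball of radius $R$ take their labels from at most $7^d$ centers, and each lies in the core of its center. This gives the error bound. Finally, each of the $O(n/\ell)$ windows costs time $O(\ell^2)$.
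\end{proof}

\section{Refine}\label{sec:refine}
For a vertex $v$ and a label $b\ne\sigma^*(v)$, define
\[
M_v(b)=\Lambda_v(b;\sigma^*)-\Lambda_v(\sigma^*(v);\sigma^*),\qquad
L_{vu}(b)=\log\frac{p_{b\sigma^*(u)}(Y_{uv})}{p_{\sigma^*(v)\sigma^*(u)}(Y_{uv})},\qquad Z_v(b)=\sum_{u\ne v}L_{vu}(b).
\]
Call $v$ \emph{$b$-doubtful} if $M_v(b)\ge-2\eta\ell$, and \emph{doubtful} if this holds for some $b\neq\sigma^*(v)$. These notions do not involve the output of Phase I.

\begin{lemma}\label{lem:events}
With high probability, the following hold for all $v$ and all $b\ne\sigma^*(v)$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $M_v(b)<\eta\ell/2$ and $Z_v(b)<-1$.
\item\label{E2} If $v$ is $b$-doubtful, then $(\sigma^*(v),b)$ is critical. At most $n^{4\eta}$ vertices are doubtful.
\item\label{E3} If $v$ is $b$-doubtful and $u\ne v$ is doubtful, then $|L_{vu}(b)|\le n^{-4\eta}$.
\end{enumerate}
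\end{lemma}
\begin{proof}
We bound expected numbers of exceptions by the Mecke formula. Put $v$ at the origin with label $a$, and let $s=s_{ab}$. At a site $w\in B_R\times[k]$, with $p=p_a^w$ and $q=p_b^w$, Jensen's inequality gives
\begin{equation}\label{eq:smooth}
\int p\Big(\frac{q+\theta}{p+\theta}\Big)^s\le\int(p^{1-s}+\theta^{1-s})(q^s+\theta^s)\le\phi^s_{ab}(w)+\delta .
\end{equation}
By \eqref{eq:theta} and Markov's inequality,
\[
\P(M_v(b)\ge t\ell)\le\exp\big(-\ell\,(I^{B_R}_{ab}(s)-\gamma/2+st)\big).
\]
For $t=\eta/2$, this is at most $n^{-1-\gamma}$ by \ref{R2}. Also $\P(Z_v(b)\ge-1)\le e\cdot\err_{ab}=o(1/n)$ by Proposition~\ref{prop:L}. This proves \ref{E1}. For $t=-2\eta$, the bound is at most $n^{-1-\eta}$ for noncritical pairs and $n^{-1+3\eta}$ for critical pairs. This proves \ref{E2}.

For \ref{E3}, add a second vertex $u$ at $x$ with label $a'$, and fix $b'\ne a'$. First suppose that $\|x\|\le2R$. Let $\varphi$ equal $\phi^s_{ab}$ on $B_R\times[k]$ and $1$ elsewhere. Let $\varphi'$ be the translate by $x$ of the function obtained in the same way from $\phi^{1/2}_{a'b'}$. By \ref{R1}, $\varphi'\le1-\kappa$ on a set $S$ with $\mu(S)\ge1+\kappa$. Put $\iota=\int(1-\varphi)\,d\mu\ge1-\gamma/2$. Then
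\[
\int(1-\varphi\varphi')\,d\mu\ge\iota+\kappa\int_S\varphi\,d\mu\ge\iota+\kappa(1+\kappa-\iota)\ge1-\gamma/2+\kappa^2 .
\]
The observation $Y_{uv}$ contributes $O(1)$ to $M_v(b)$ and $M_u(b')$. The other observations involved are independent given the locations and labels. So \eqref{eq:smooth} and \eqref{eq:theta} give
\[
\E\exp\big(sM_v(b)+\tfrac12M_u(b')\big)\le Cn^{-1+\gamma-\kappa^2}.
\]
Both vertices are therefore doubtful with probability $O(n^{-1+5\eta-\kappa^2})=O(n^{-1-\eta})$. Integrating over locations, the expected number of doubtful pairs within distance $2R$ is $O(\ell n^{-\eta})$.

Now suppose that $\|x\|>2R$. Then the event that $v$ is $b$-doubtful, the event that $u$ is doubtful, and the observation $Y_{uv}$ are independent. By \ref{E2} we need only consider critical $(a,b)$, for which $1-\phi^{1/2}_{ab}$ is integrable. By \eqref{eq:tail}, the expected number of such pairs violating \ref{E3} is at most
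\[
Cn\ell\cdot n^{-2+6\eta}\cdot n^{8\eta}\int(1-\phi^{1/2}_{ab})\,d\mu=O(\ell n^{-1+14\eta})=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Assume the events of Proposition~\ref{prop:phase1} and Lemma~\ref{lem:events}. Almost surely $p_{\omega(a)\omega(b)}(Y_{uv})=p_{ab}(Y_{uv})$ for all $\omega\in\Omega$ and all $a,b,u,v$. Hence \ref{E1}--\ref{E3} are unchanged if $\sigma^*$ is replaced by $\omega^*\circ\sigma^*$, and we may take $\omega^*=\mathrm{id}$.

One wrong label changes $\Lambda_v(a;\cdot)$ by at most $\log(1+k^2/\theta)$. By \eqref{eq:eps}, $|\Lambda_v(a;\hat\sigma)-\Lambda_v(a;\sigma^*)|\le\eta\ell/4$ for all $v$ and $a$. Together with \ref{E1}, this gives $\sigma^*(v)\in\calL_v$ for every $v$. In particular, all settled vertices are labeled correctly. The same estimate shows that $v$ is $b$-doubtful for every other $b\in\calL_v$, so all unsettled vertices are doubtful.

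Let $v$ be unsettled and let $b\in\calL_v\setminus\{\sigma^*(v)\}$. In the last step of the algorithm, the log-likelihood ratio of $b$ against $\sigma^*(v)$ is
\[
Z_v(b)-\sum_{u\ne v\text{ unsettled}}L_{vu}(b)<-1+n^{4\eta}n^{-4\eta}=0 .
\]
Thus $\tilde\sigma=\sigma^*$.

By \ref{T1}, each ball of radius $R$ contains $O(\ell)$ vertices, so the lists $\calL_v$ take total time $O(n\ell)$. If $I>1$, no pair is critical and every vertex is settled. Otherwise there are at most $n^{1/5}$ unsettled vertices. Each costs time $O(\ell)$ if the range is finite, and $O(n)$ in general.
\end{proof}

\section{Proof of Impossibility}\label{sec:imp}
Let $\Xi$ be the total posterior probability of the labelings outside the orbit $\{\omega\circ\sigma^*:\omega\in\Omega\}$, divided by the posterior probability of $\sigma^*$.

\begin{lemma}\label{lem:post}
For every $y>0$, every estimator fails with probability at least $\frac{y}{k!+y}\P(\Xi\ge y)$. In particular, if some estimator achieves exact recovery, then $\Xi\to0$ in probability and the MAP estimator achieves exact recovery.
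\end{lemma}
\begin{proof}
Put $t=k!/(k!+y)$. Labelings in one orbit have equal posterior probability, so $\Xi\ge y$ implies that the true orbit has posterior probability at most $t$. Let $q$ be the posterior probability of the orbit of the estimate. Then
\[
\P(\text{success},\ \Xi\ge y)\le\E[q\1\{q\le t\}]\le\frac{t}{1-t}\E[1-q]=\frac t{1-t}\P(\text{failure}).
\]
Hence $\P(\Xi\ge y)\le\P(\text{failure})/(1-t)$.
\end{proof}

Theorem~\ref{thm:imp} follows from this lemma and Propositions~\ref{prop:local} and \ref{prop:global} below.

\subsection{Ambiguous Vertices}
\begin{prop}\label{prop:local}
If (L) fails, there is $c>0$ such that $\P(\Xi\ge c)\ge c$ for infinitely many $n$. If $I<1$, then $\Xi\to\infty$ in probability.
\end{prop}

By Proposition~\ref{prop:L} and Lemma~\ref{lem:single}, we may fix $a\ne b$ with $I_{ab}\le1$ and $\limsup n\,\err_{ab}>0$. If $I<1$, we choose the pair so that $n\,\err_{ab}\to\infty$. Exchanging $a$ and $b$ if necessary, we assume that $I_{ab}=\sup_{s\le1/2}I_{ab}(s)$. Changing the label of a vertex $v$ from $a$ to $b$ multiplies the posterior by $(\pi_b/\pi_a)e^{Z_v(b)}$. The new labeling is outside the true orbit if every community has at least two vertices. So, w.h.p.,
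\begin{equation}\label{eq:Xi}
\Xi\ge\pi_b\sum_{v:\sigma^*(v)=a}\chi(Z_v(b)),\qquad\text{where }\chi(z)=\frac{e^z}{1+e^z}.
\end{equation}

Let $g=1-(\phi^{1/2}_{ab})^2$, so that $\int g\,d\mu\le2$. If $g=0$ almost everywhere, every term in \eqref{eq:Xi} equals $1/2$ and we are done. Assume from now on that $\int g\,d\mu>0$. We are in the \emph{hard case} if $g\in\{0,1\}$ almost everywhere, and in the \emph{soft case} otherwise. Let $g_x$ be the restriction of $g$ to $T\times[k]$, translated on the torus by $x$. Define
\[
A_1(x)=\int_{T\times[k]}(1-g_0)g_x\,d\mu,\qquad A_2(x)=\int_{T\times[k]}g_0g_x\,d\mu .
\]

\begin{lemma}\label{lem:A}
There is $c_0>0$ such that, for large $n$ and all $x\in T$, we have $A_1(x)\ge c_0\min\{\|x\|,1\}$, and in the soft case $A_1(x)\ge c_0$. Moreover $\int_TA_2(x)\,dx=O(1)$.
\end{lemma}
\begin{proof}
We have $A_1(x)\ge\int(g_x-g_0)_+\,d\mu=\frac12\|g_x-g_0\|_1$, and the right side is subadditive in $x$. Choose $R_0\ge1$ so that $B_{R_0}\times[k]$ carries at least three quarters of $\int g\,d\mu$. If $\|x\|\ge2R_0$, integrating over $x+B_{R_0}$ gives $\int(g_x-g_0)_+\,d\mu\ge\frac12\int g\,d\mu$. For smaller $x\neq0$, apply this to $\lceil2R_0/\|x\|\rceil x$ and use subadditivity. This proves the first bound. In the soft case, $\int(1-g)g\,d\mu>0$ over some fixed ball. By continuity of translation, $A_1$ is then bounded below on a fixed neighborhood of $0$ as well. The last claim follows from Fubini's theorem.
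\end{proof}

Let $\xi$ be a finite set of sites in $T\times[k]$, viewed as labeled vertices. Add a vertex with label $a$ at $x$, and let $\Psi_x(\xi)$ be the expectation of $\chi(Z_x(b))$ over its observations with $\xi$. If $\mathbf p$ and $\mathbf q$ are the joint densities of these observations under labels $a$ and $b$, then $\Psi_x(\xi)=\int\mathbf p\mathbf q/(\mathbf p+\mathbf q)$. Now let $\xi$ be Poisson with intensity $\ell\mu$ on $T\times[k]$, and put $f=\E\Psi_x(\xi)$. Then $\err_{ab}/2\le f\le\err_{ab}$.

\begin{lemma}\label{lem:corr}
For all $x\in T$, we have $\E[\Psi_0(\xi)\Psi_x(\xi)]\le\min\{f^2e^{\ell A_2(x)},\ fe^{-\ell A_1(x)/2}\}$.
\end{lemma}
\begin{proof}
Adding a site $w$ whose observation has densities $p$ and $q$ multiplies the integrand of $\Psi_x$ by $\int pq/(\alpha p+(1-\alpha)q)$, where $\alpha=\mathbf p/(\mathbf p+\mathbf q)$. This factor is at most $1$, since a harmonic mean is at most the corresponding arithmetic mean. It is at least $(\int\sqrt{pq})^2$ by the Cauchy--Schwarz inequality. Thus
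\begin{equation}\label{eq:add}
(1-g_x(w))\Psi_x(\xi)\le\Psi_x(\xi+w)\le\Psi_x(\xi).
\end{equation}

Let $\xi_t,\xi'_t,\xi''_t$ be independent Poisson processes with intensities $t\ell\mu$, $(1-t)\ell\mu$, $(1-t)\ell\mu$. Put $u(t)=\E[\Psi_0(\xi_t+\xi_t')\Psi_x(\xi_t+\xi''_t)]$. Write $D_w$ for the increment caused by adding $w$. Differentiating in each of the three intensities and using \eqref{eq:add},
\[
u'(t)=\ell\int\E[D_w\Psi_0(\xi_t+\xi'_t)\,D_w\Psi_x(\xi_t+\xi''_t)]\,\mu(dw)\le\ell A_2(x)u(t).
\]
Since $u(0)=f^2$, the first bound follows.

For the second, put $\tilde u(t)=\E[\Psi_0(\xi)\prod_{w\in\xi}(1-tg_x(w))]$ for $t\in[0,1/2]$. By the Mecke formula and \eqref{eq:add},
\[
\tilde u'(t)=-\ell\int g_x(w)\,\E\Big[\Psi_0(\xi+w)\prod_{w'\in\xi}(1-tg_x(w'))\Big]\mu(dw)\le-\ell A_1(x)\tilde u(t).
\]
So $\tilde u(1/2)\le fe^{-\ell A_1(x)/2}$. It remains to note that $\Psi_x(\xi)\le\int\sqrt{\mathbf p\mathbf q}=\prod_{w\in\xi}\sqrt{1-g_x(w)}\le\prod_{w\in\xi}(1-g_x(w)/2)$.
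\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\beta=c_0/8$ and $m=\lambda\pi_anf$, and define
\[
X=\sum_{v:\sigma^*(v)=a}\chi(Z_v(b))\,\1\{L_{vu}(b)\le\beta\ell\text{ for all }u\neq v\}.
\]

\emph{First moment.} Choose $s\le1/2$ with $I_{ab}(s)>I_{ab}-\beta/4$. We have $\chi(z)\le e^{sz}$, and $p^{1-s}q^s\le n^{-\beta/2}q$ wherever $\log(q/p)>\beta\ell$. By the Mecke formula and \eqref{eq:tail}, the indicator lowers the mean of one term of $X$ by at most
\[
\E\Big[e^{sZ_v(b)}\sum_u\1\{L_{vu}(b)>\beta\ell\}\Big]\le C\ell n^{-\beta/2}e^{-\ell I^T_{ab}(s)}\le C\ell n^{-I_{ab}-\beta/4}
\]
for large $n$. This is $o(f)$ by Lemma~\ref{lem:single}(a). Hence $\E X=(1-o(1))m$.

\emph{Second moment.} Consider two vertices with label $a$ at $0$ and $x$. Their common observation adds the same amount $L$ to $Z_0(b)$ and $Z_x(b)$. Given the other vertices, $L$ and the remaining parts of the two sums are independent. Since $\chi(z+L)\le e^{\max\{L,0\}}\chi(z)$,
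\begin{equation}\label{eq:EX2}
\E X^2\le\E X+(\lambda\pi_a)^2n\ell\int_T\E[\Psi_0\Psi_x]\,H(x)\,dx,\qquad H(x)=\E\big[e^{2\max\{L,0\}}\1\{L\le\beta\ell\}\big].
\end{equation}
By Lemma~\ref{lem:A}, the set $T'=\{x:A_2(x)>\ell^{-2}\}$ has measure $O(\ell^2)$. Outside $T'$, Lemma~\ref{lem:corr} gives $\E[\Psi_0\Psi_x]\le e^{1/\ell}f^2$.

In the hard case $L\in\{0,-\infty\}$, so $H\le1$ almost everywhere. The integral over $T'$ is then at most
\[
f\int_{T'}e^{-c_0\ell\min\{\|x\|,1\}/2}\,dx=O\big(f(\ell^{-d}+\ell^2n^{-c_0/2})\big)=O(f/\ell).
\]
In the soft case $\E[\Psi_0\Psi_x]\le fn^{-c_0/2}$ for all $x$. Also $H(x)\le e^{2/\ell}+Cn^{2\beta}\ell^2g(x,a)$, by \eqref{eq:tail} with $t=1/\ell$. The set $T'$ and the second term of this bound together contribute $O(f\ell^2n^{-c_0/4})=O(f/\ell)$.

In both cases the integral in \eqref{eq:EX2} is at most $(1+o(1))f^2n/\ell+O(f/\ell)$. Therefore
\[
\E X^2\le(1+o(1))m^2+O(m).
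\]
Along a subsequence on which $m$ is bounded below, the Paley--Zygmund inequality bounds $\P(X\ge m/3)$ away from zero. If $m\to\infty$, then $X/m\to1$ in probability by Chebyshev's inequality. Both claims now follow from \eqref{eq:Xi}.
\end{proof}

\subsection{Ambiguous Arcs}
\begin{prop}\label{prop:global}
Let $d=1$. If $\lambda W=1$, then $\liminf\P(\Xi\ge1)>0$. If $\lambda W<1$, then $\Xi\to\infty$ in probability.
\end{prop}
\begin{proof}
Let $\omega\neq\mathrm{id}$ attain the minimum in \eqref{eq:W}. Taking $\Pi=\pi\otimes\pi$ shows that all $r^\omega_{ac}$ are finite. By linear programming duality, there are reals $\alpha_a,\beta_c$ with
\[
\alpha_a+\beta_c\ge r^\omega_{ac}\quad\text{for all }a,c,\qquad\sum_a\pi_a(\alpha_a+\beta_a)=W.
\]
After subtracting $\min_a\alpha_a$ from each $\alpha_a$ and adding it to each $\beta_c$, all these numbers are nonnegative.

Identify $T$ with the circle $[0,N)$, where $N=n/\ell$. Call $z\in[0,N/4]$ a \emph{left cut} if, for each $a$, the interval $(z-\alpha_a,z+\beta_a)$ has no vertex with label $a$. Call $z'\in[N/2,3N/4]$ a \emph{right cut} if the same holds for the intervals $(z'-\beta_a,z'+\alpha_a)$. Each such point is a cut with probability $n^{-\lambda W}$. For large $n$, the left cuts are independent of the right cuts.

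Given cuts $z$ and $z'$, apply $\omega$ to the labels in the arc $(z,z')$. The prior is unchanged, and so is the law of each observation inside the arc. Consider a vertex outside the arc with label $a$ and a vertex inside with label $c$. The path between them through $z$ has length at least $\alpha_a+\beta_c\ge r^\omega_{ac}$, and so does the path through $z'$. Almost surely no distance between two vertices lies in a given null set, so $P_{ac}=P_{a\omega(c)}$ at their distance. The new labeling thus has the same posterior probability as $\sigma^*$. With high probability both $(N/4,N/2)$ and $(3N/4,N)$ contain every label, and then the new labeling is outside the true orbit.

Suppose that $\lambda W<1$, and consider the multiples of a large constant $C$. Those in the two permitted ranges are cuts independently, so the numbers of left and right cuts among them tend to infinity in probability. With high probability every interval between consecutive multiples contains every label. Different left cuts then give different labelings, and so $\Xi\to\infty$.

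Suppose that $\lambda W=1$, and let $X$ be the Lebesgue measure of the set of left cuts. Then $\E X=1/(4\ell)$. Two points at distance $t>C$ are cuts independently. For $t\le C$, both are cuts with probability at most $n^{-1}e^{-c\ell t}$. Indeed, for a label $a$ with $\alpha_a+\beta_a>0$, the second cut requires an additional length $\min\{t,\alpha_a+\beta_a\}$ to be free of that label. Hence
\[
\E X^2\le(\E X)^2+\E X\int_\R e^{-c\ell|t|}\,dt=O(\ell^{-2}),
\]
and $\P(X>0)\ge(\E X)^2/\E X^2$ is bounded away from zero. The same holds, independently, for right cuts.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conc}
Exact recovery in the distance-dependent GHCM is possible exactly when the single-vertex error is $o(1/n)$ and, for $d=1$, also $\lambda W>1$. Whenever it is possible, it can be done efficiently.

The window size $j$ comes from compactness, and a quantitative version of Proposition~\ref{prop:stable} for smooth kernels would be needed to make the algorithm practical. Our results also assume that the vertex locations and the kernels are known, and that the parameters do not vary with $n$. We do not know the threshold in this generality when any of these assumptions is dropped.

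\end{document}
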